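\documentclass[12pt]{article}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Kr}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Optimal Decay outside of the Light Cone for the Pseudo-Relativistic Schr\"odinger Equation between Arbitrary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-relativistic particle in a time-dependent potential starts in a Borel set $X\subset\R^d$ and is observed at time $t$ in a Borel set $Y$, at distance $t+\delta$ from $X$. We show that the largest possible amplitude of this event is of order
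\[
\frac{t}{t+\min(\delta,1)}\,\frac{e^{-\delta}}{(1+\delta)^{3/2}}
\]
for all $t,\delta>0$. The constants in the upper and lower bounds are absolute, and in particular independent of the dimension. The previous bounds were $e^{-\delta}$ for convex sets and $C_d\langle t+\delta\rangle^de^{-\delta}$ for general sets.
\end{abstract}

\section{Introduction}

This paper concerns the propagation of solutions to
\begin{equation}\label{eq:S}
i\partial_t\psi_t=(H+V_t)\psi_t,\qquad H:=\langle\nabla\rangle=\sqrt{1-\Delta},
\end{equation}
in $\R^d$, $d\ge1$, where $V_t$ is a real potential. The mass, the speed of light and the Planck constant are set to $1$. We write $\psi_t=U_t\psi_0$ and assume nothing about $V_t$ beyond the existence of the propagator $U_t$ (see Section~\ref{sec:not}). Since $H$ is non-local, a state localized in $X$ leaks out of the light cone of $X$. The leakage into $Y$ is measured by the operator norm $\|\one_YU_t\one_X\|$.

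Maximal velocity estimates originate in scattering theory, see \cite{DG} and, for a more recent approach, \cite{APSS}. Sigal and Wu \cite{SW} obtained exponential tails for a large class of dispersion relations, by conjugating the dynamics with exponentials of affine functions. For $\langle\nabla\rangle$ their bound has the form $C_{\mu,c}\,e^{\mu(ct-\dist(X,Y))}$ with $\mu<1<c$. Breteaux, Faupin and Grasselli \cite[Theorem 1.1]{BFG1} reached the endpoint:
\begin{equation}\label{eq:BFG}
\|\one_YU_t\one_X\|\le e^{t-\dist(X,Y)}\qquad\text{for convex $X$ and $Y$}.
\end{equation}
By covering with cubes, they deduced \cite[Corollary 1.4]{BFG1} that
\begin{equation}\label{eq:BFGgen}
\|\one_YU_t\one_X\|\le C_d\,\langle\dist(X,Y)\rangle^d\,e^{t-\dist(X,Y)}\qquad\text{for Borel $X$ and $Y$}.
\end{equation}
For large $t$, the latter bound gives no information within a distance of about $d\log t$ from the cone. Both estimates have counterparts for the boson star equation \cite{BFG2}, and \eqref{eq:BFG} has been extended to the many-body problem, again for convex sets \cite{BDFGL}. To our knowledge, they are the best available bounds for \eqref{eq:S}.

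Our main result determines the maximal leakage up to an absolute constant. Set
\[
\mathcal{E}(t,\delta):=\frac{t}{t+\min(\delta,1)}\,\frac{e^{-\delta}}{(1+\delta)^{3/2}}.
\]

\begin{theo}\label{th:main}
There is an absolute constant $C$ such that the following holds for all $d\ge1$ and all $t,\delta>0$.
\begin{enumerate}
\item For every propagator of \eqref{eq:S} and all Borel sets $X,Y\subset\R^d$ with $\dist(X,Y)=t+\delta$,
\[
\|\one_YU_t\one_X\|\le C\,\mathcal{E}(t,\delta).
\]
\item For $X=\{x_1<0\}$ and $Y=\{x_1>t+\delta\}$, there is a smooth bounded time-dependent potential such that
\[
\|\one_YU_t\one_X\|\ge C^{-1}\mathcal{E}(t,\delta).
\]
\end{enumerate}
\end{theo}

Thus the growing factor in \eqref{eq:BFGgen} can be replaced by a decaying one, and even \eqref{eq:BFG} can be improved by the factor $\delta^{-3/2}$. Neither convexity nor the dimension affects the order of magnitude.

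Two complementary estimates have explicit constants. The first allows any Lipschitz weight in place of an affine one.

\begin{theo}\label{th:weight}
Let $\ell_0:\R^d\to\R$ be $1$-Lipschitz. If $\psi$ and $e^{\ell_0}\psi$ belong to $L^2$, then
\begin{equation}\label{eq:weight}
\|e^{\ell_0}U_t\psi\|\le e^{\pi/2}\,e^t\,\|e^{\ell_0}\psi\|.
\end{equation}
In particular, $\|\one_YU_t\one_X\|\le e^{\pi/2}\,e^{t-\dist(X,Y)}$ for all Borel sets $X$ and $Y$.
\end{theo}

The second is useful close to the cone. With $K_\nu$ the modified Bessel function, let
\[
\Kr(x):=2\,(2\pi|x|)^{-\frac{d+1}2}K_{\frac{d+1}2}(|x|).
\]

\begin{theo}\label{th:near}
For all Borel sets with $\dist(X,Y)=t+\delta$, $\delta>0$,
\[
\|\one_YU_t\one_X\|\le\frac{\kappa}{2+\kappa}<1,\qquad \kappa:=\int_{|x|>\delta/2}\Kr(x)\dd x.
\]
If $X$ and $Y$ are convex, the integral can be restricted to $\{x_1>\delta/2\}$.
\end{theo}

So no potential transfers a state with certainty between two sets faster than light. For convex sets and $\delta\to0$, the bound is $1-\pi\delta+o(\delta)$, whereas \eqref{eq:BFG} gives $1-\delta+o(\delta)$.

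\begin{rem}
By Theorem~\ref{th:main}, the inequality in \eqref{eq:BFG} holds with constant exactly $1$ for all Borel sets once $\delta$ exceeds an absolute constant. We do not know whether it does for every $\delta>0$. For the weighted estimate \eqref{eq:weight}, the constant $1$ is impossible, see Remark~\ref{rk:notone}.
\end{rem}

As in \cite{SW,BFG1}, we look for a multiplication operator whose expectation decreases along the flow, since such an operator commutes with $V_t$. Ours has the form $w(\ell(x)-t)$. We realize $H$ as a Dirichlet-to-Neumann operator (see e.g.\ \cite{CS}) and perform a computation in the spirit of Agmon \cite{Ag} in the half-space, with a \emph{complex} extension of $w$. If $\ell$ is a distance function, the curvature of its level sets produces an error of the wrong sign. We remove this error by replacing $\ell_0$ with the solution of
\[
\Delta\ell=2a\tan\big(2a(\ell-\ell_0)\big),
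\]
which stays within $\pi/(4a)$ of $\ell_0$ in every dimension. The choice $w(z)=e^{2z}$ then gives Theorem~\ref{th:weight}. The factor $\delta^{-3/2}$ comes from a weight modelled on a quotient of two Poisson kernels, and the factor $t$ from amplitude amplification \cite{BHMT}.

The proof of Theorem~\ref{th:near} is independent. It uses a variant of the causal energy current of the Klein--Gordon equation; the energy current was applied to the localization of free particles in \cite{Te,Mo}. In dimension one and for $\ell(x)=x$, our differential inequalities are positive commutator inequalities of the type studied by Howland and Kato, see \cite{Ka,FI}.

\paragraph{Organisation of the Paper.}
Section~\ref{sec:not} fixes the setting. Section~\ref{sec:max} contains the proofs of Theorem~\ref{th:weight} and of the upper bound in Theorem~\ref{th:main}. Theorem~\ref{th:near} is proven in Section~\ref{sec:near}, and the lower bound in Appendix~\ref{app}.

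\section{Notations and Definitions}\label{sec:not}

The scalar product of $L^2=L^2(\R^d)$ is antilinear in its first argument, and $\|\cdot\|$ denotes both the $L^2$ norm and the operator norm. The space $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives, and $\mathcal S$ is the Schwartz class. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute.

Propagators are understood as in \cite[Definition 2.1]{BFG1}. We only use the following properties. The operators $U_t$ are unitary with $U_0=1$, and multiplication by $V_t$ extends to a bounded operator from $H^{1/2}$ to $H^{-1/2}$. For $\psi_0\in H^{1/2}$, the map $t\mapsto\psi_t=U_t\psi_0$ is continuous in $H^{1/2}$, is $C^1$ in $H^{-1/2}$, and solves \eqref{eq:S}. Potentials in $C_b^\infty(\R\times\R^d)$ generate a propagator \cite[Proposition 1.6]{BFG1}.

For a real bounded Lipschitz function $w$, we set
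\[
\Cm_w(\psi):=2\Im\langle w\psi,H\psi\rangle.
\]
This is the quadratic form of $i[H,w]$, and it is continuous on $H^{1/2}$. If $w_s(x)$ is real, bounded and Lipschitz in $(s,x)$, then
\begin{equation}\label{eq:Heis}
\Big[\langle\psi_s,w_s\psi_s\rangle\Big]_{s_1}^{s_2}=\int_{s_1}^{s_2}\Big(\langle\psi_s,(\partial_sw_s)\psi_s\rangle+\Cm_{w_s}(\psi_s)\Big)\dd s.
\end{equation}
For $w\in C_b^\infty$ this holds because $\langle w\psi,V_s\psi\rangle$ is real. The general case follows by mollification: the time derivatives converge boundedly almost everywhere, and the products $w_s\psi_s$ converge boundedly and weakly in $H^{1/2}$.

For $y>0$, the operator $e^{-yH}$ is the convolution with $y\,\Kr(\sqrt{|x|^2+y^2})$, see \cite[Section 7.11]{LL}. This function is positive and has integral $e^{-y}$. Consequently, if $f\in C_0^\infty$ is constant near $x$,
\begin{equation}\label{eq:Levy}
(H-1)f(x)=\int\Kr(x-x')\big(f(x)-f(x')\big)\dd x'.
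\end{equation}
The kernel $\Kr$ decays exponentially and behaves like a positive multiple of $|x|^{-d-1}$ at the origin.

\section{Maximal Velocity Estimates}\label{sec:max}

Given a real $\ell\in C_b^\infty$, we write
\[
\nu:=\nabla\ell,\qquad h:=\Delta\ell,\qquad \sigma:=1-|\nu|^2,\qquad D:=\nu\cdot\nabla+\tfrac12h.
\]
The operator $D$ is antisymmetric. For $a>0$, we call $\ell$ \emph{$a$-regular} if $|\nu|\le1$ and
\begin{equation}\label{eq:regular}
\forall v\in\mathcal S,\qquad\|Dv\|^2\le\|\nabla v\|^2+a^2\int\sigma|v|^2.
\end{equation}
Our first lemma takes the place of the separation of convex sets.

\begin{lemma}\label{lm:tan}
Let $a>0$ and let $\ell_0\in C_b^\infty$ be real with $|\nabla\ell_0|\le1$. There is an $a$-regular function $\ell$ such that $|\ell-\ell_0|\le\pi/(4a)$.
\end{lemma}

\begin{proof}
Let $f(r)=2a\tan(2ar)$, so that $f'=4a^2+f^2$. Choose $r_0\in[0,\pi/(4a))$ with $f(r_0)=\|\Delta\ell_0\|_\infty$ and put $\Lambda=f'(r_0)$. Let $\mathcal M$ be the set of $1$-Lipschitz functions $\ell$ with $|\ell-\ell_0|\le r_0$, which is complete for the uniform norm. On $\mathcal M$ define
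\[
\mathcal T\ell:=(\Lambda-\Delta)^{-1}\big(\Lambda\ell-f(\ell-\ell_0)\big).
\]
The resolvent is the convolution with a positive function of integral $1/\Lambda$.

The gradient of $\Lambda\ell-f(\ell-\ell_0)$ is $(\Lambda-f')\nabla\ell+f'\nabla\ell_0$. It has length at most $\Lambda$ since $4a^2\le f'\le\Lambda$, so $\mathcal T\ell$ is $1$-Lipschitz. By monotonicity in $\ell$,
\[
\Lambda\ell-f(\ell-\ell_0)\le\Lambda(\ell_0+r_0)-f(r_0)\le(\Lambda-\Delta)(\ell_0+r_0).
\]
Hence $\mathcal T\ell\le\ell_0+r_0$, and likewise $\mathcal T\ell\ge\ell_0-r_0$. Thus $\mathcal T$ maps $\mathcal M$ to itself, and it is a contraction of ratio $1-4a^2/\Lambda$. Its fixed point solves $h=f(\ell-\ell_0)$. It belongs to $C_b^\infty$ because the resolvent maps $W^{k,\infty}$ to $W^{k+1,\infty}$.

Differentiating the equation gives
\[
\nu\cdot\nabla h=(4a^2+h^2)\,\nu\cdot(\nu-\nabla\ell_0)\ge-(4a^2+h^2)|\nu|(1-|\nu|)\ge-\tfrac12(4a^2+h^2)\sigma.
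\]
As $\sigma\le1$, we get $\frac12\nu\cdot\nabla h+\frac14h^2\ge-a^2\sigma$. An integration by parts yields
\[
\|Dv\|^2=\|\nu\cdot\nabla v\|^2-\int\Big(\tfrac12\nu\cdot\nabla h+\tfrac14h^2\Big)|v|^2,
\]
and \eqref{eq:regular} follows.
\end{proof}

Next we describe the profiles $w$ that can be composed with a regular function.

\begin{definition}
Let $F=W+iP$ be a smooth function of $(z,y)\in\R\times[0,\infty)$, with $W$ and $P$ real, $P(z,0)=0$ and $P>0$ for $y>0$. Suppose that $(|F|+|\nabla F|)/(1+y)$ is bounded for bounded $z$. We call $F$ \emph{$a$-admissible} if, for $y>0$,
\begin{gather}
|\partial_zF+i\partial_yF|\le2P,\label{eq:A}\\
\Big(\frac{\partial_zP}{2P}\Big)^2-\partial_z\Big(\frac{\partial_yW}{2P}\Big)\ge a^2.\label{eq:B}
\end{gather}
Its \emph{profile} is $w(z):=F(z,0)$.
\end{definition}

\begin{prop}\label{pr:comm}
Let $\ell$ be $a$-regular and let $w$ be the profile of an $a$-admissible function. Then
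\begin{equation}\label{eq:comm}
\forall\psi\in H^{1/2},\qquad|\Cm_{w(\ell)}(\psi)|\le\int w'(\ell)|\psi|^2.
\end{equation}
Moreover, for all $s\in\R$ and $\mathcal U\in\{U_t,U_t^*\}$,
\begin{equation}\label{eq:mono}
\mathcal U^*\,w(\ell-s-t)\,\mathcal U\le w(\ell-s).
\end{equation}
\end{prop}

\begin{proof}
We may take $\psi\in\mathcal S$. Replacing $\psi$ by $\bar\psi$ changes the sign of $\Cm_{w(\ell)}(\psi)$, so it suffices to bound this quantity from above. Below, functions of $(z,y)$ are evaluated at $z=\ell(x)$, subscripts denote partial derivatives, and $\tilde\nabla=(\nabla,\partial_y)$.

The function $u=e^{-yH}\psi$ solves $(\Delta+\partial_y^2)u=u$, decays exponentially in $y$, and satisfies $u_y=-H\psi$ at $y=0$. By Green's formula,
\[
\langle w(\ell)\psi,H\psi\rangle=\iint\Big(\overline{\tilde\nabla(Fu)}\cdot\tilde\nabla u+\bar F|u|^2\Big)\dd x\dd y.
\]
Taking imaginary parts gives $-\frac12\Cm_{w(\ell)}(\psi)=\int_0^\infty I(y)\dd y$, where
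\[
I(y):=\int\Big(P\big(|\tilde\nabla u|^2+|u|^2\big)+\tilde\nabla P\cdot\Re(\bar u\tilde\nabla u)-\tilde\nabla W\cdot\Im(\bar u\tilde\nabla u)\Big)\dd x.
\]
For $y>0$, set
\[
v=\sqrt P\,u,\qquad p=\frac{P_z}{2P},\quad q=\frac{P_y}{2P},\quad b=\frac{W_z}{2P},\quad r=\frac{W_y}{2P}.
\]
Since $\Im(\bar v\,\nu\cdot\nabla v)=\Im(\bar vDv)$, we have
\[
I=\|\nabla v\|^2+\|v_y\|^2+\int\Big((1-|\nu|^2p^2-q^2)|v|^2-2b\Im(\bar vDv)-2r\Im(\bar vv_y)\Big)\dd x.
\]

We compare $I$ with a square. The identities $2\Re(\bar vDv)=\operatorname{div}(\nu|v|^2)$ and $2\Re\langle Dv,iv_y\rangle=\partial_y\Im\langle v,Dv\rangle$ give
\begin{align*}
0&\le\|Dv+iv_y+(r-ib)v\|^2\\
&=\|Dv\|^2+\|v_y\|^2+\beta'(y)\\
&\quad+\int\Big((b^2+r^2-|\nu|^2r_z+b_y)|v|^2-2b\Im(\bar vDv)-2r\Im(\bar vv_y)\Big)\dd x,
\end{align*}
where
\[
\beta(y):=\int\big(\Im(\bar vDv)-b|v|^2\big)\dd x=\int\Big(P\Im(\bar u\,\nu\cdot\nabla u)-\tfrac12W_z|u|^2\Big)\dd x.
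\]
Subtract this inequality from the expression for $I$. Using \eqref{eq:regular} and $r_z-b_y=2bq-2pr$, we obtain
\[
I+\beta'\ge\int\Big(1-(p+r)^2-(b-q)^2+\sigma\,(p^2-r_z-a^2)\Big)|v|^2\dd x.
\]
Condition \eqref{eq:A} says that $(p+r)^2+(b-q)^2\le1$, and \eqref{eq:B} says that $p^2-r_z\ge a^2$. Hence $I+\beta'\ge0$. Since $\beta(\infty)=0$ and $\beta(0)=-\frac12\int w'(\ell)|\psi|^2$, integration in $y$ proves \eqref{eq:comm}.

Adding a constant to $\ell$ preserves regularity. By \eqref{eq:Heis} and \eqref{eq:comm}, the expectation of $w(\ell-s-t')$ in $\psi_{t'}$ is nonincreasing in $t'$, and that of $w(\ell-s-t+t')$ is nondecreasing. Comparing $t'=0$ with $t'=t$ gives the two cases of \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weight}]
The function $F=e^{2z}(1+2iy)$ is $1$-admissible, with equality in \eqref{eq:A} and \eqref{eq:B}. Suppose first that $\ell_0\in C_b^\infty$, and take $\ell$ from Lemma~\ref{lm:tan} with $a=1$. Then \eqref{eq:mono} gives $\|e^\ell U_t\psi\|\le e^t\|e^\ell\psi\|$, and \eqref{eq:weight} follows from $|\ell-\ell_0|\le\pi/4$.

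Mollification extends \eqref{eq:weight} to bounded $1$-Lipschitz functions. In general, apply it to $\max(-n,\min(\ell_0,n))$ and let $n\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. The last assertion is the case $\ell_0=\dist(\cdot,X)$.
\end{proof}

\begin{rem}\label{rk:notone}
Take $d=1$, $V_t=0$ and $\ell_0=\min(|x|,1)$. If \eqref{eq:weight} held without the factor $e^{\pi/2}$, differentiating at $t=0$ and concentrating $\psi$ at the origin would give $i[|\nabla|,|x|]\le1$. On even functions, viewed as functions on $(0,\infty)$, this commutator has kernel $\frac i\pi\big(\frac1{x-x'}+\frac{x-x'}{(x+x')^2}\big)$. Its Mellin symbol is $\tanh(\pi s)+2s/\cosh(\pi s)$, which exceeds $1.3$ at $s=\frac12$.
\end{rem}

For Theorem~\ref{th:main} we need a profile that grows faster than $e^{2z}$ across a prescribed interval. It is built from the function
\[
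g(\xi,\eta):=\rho-\xi+\tfrac32\log\rho,\qquad\rho:=\sqrt{\xi^2+\eta^2+16}.
\]
All derivatives of $g$ of positive order are bounded.

\begin{lemma}\label{lm:g}
Let $\mathfrak e:=|g_\xi|+\rho^{-1}$. For $\eta>0$,
\begin{gather}
g_\xi+\tfrac12g_\eta^2-\tfrac12g_{\eta\eta}-g_\eta/\eta\le-\tfrac18\mathfrak e^2,\label{eq:g1}\\
|g_\xi|+g_\eta^2+|g_{\eta\eta}|+|g_\eta/\eta|\lesssim\mathfrak e\lesssim1,\qquad|g_{\xi\eta}|\lesssim\mathfrak e^{3/2}.\label{eq:g2}
\end{gather}
\end{lemma}

\begin{proof}
With $\gamma=1+\frac3{2\rho}$, we have
\[
g_\xi=\frac{\gamma\xi}\rho-1,\quad g_\eta=\frac{\gamma\eta}\rho,\quad g_{\eta\eta}=\frac\gamma\rho-\frac{\eta^2}{\rho^3}\Big(1+\frac3\rho\Big),\quad g_{\xi\eta}=-\frac{\xi\eta}{\rho^3}\Big(1+\frac3\rho\Big).
\]
Moreover $\eta^2/\rho^2\le2(1-\xi/\rho)\le2|g_\xi|+3/\rho$, which gives \eqref{eq:g2}. Since $(1+g_\xi)^2+g_\eta^2=\gamma^2(1-16/\rho^2)$, the left side of \eqref{eq:g1} equals
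\[
-\frac12g_\xi^2-\frac12(\gamma-1)^2-\frac{8\gamma^2}{\rho^2}+\frac{\eta^2}{2\rho^3}\Big(1+\frac3\rho\Big).
\]
As $\rho\ge4$, the last term is at most $2|g_\xi|/\rho+3/\rho^2\le\frac14g_\xi^2+7/\rho^2$. The sum is therefore at most $-\frac14g_\xi^2-\rho^{-2}\le-\frac18\mathfrak e^2$.
\end{proof}

\begin{lemma}\label{lm:profile}
For every $L\ge0$ there is a $\frac12$-admissible function whose profile $w$ is positive, increasing, and satisfies $w(L)/w(0)\gtrsim(1+L)^3e^{2L}$.
\end{lemma}

\begin{proof}
\emph{Step 1: an auxiliary angle.} Let
\[
\Upsilon(y):=2(1+y)-(1+y^2)^{-1/2},\qquad\tau(y):=2\arctan\frac1{\Upsilon(y)}.
\]
Then $\tau$ decreases from $\pi/2$ to $0$, and
\[
\cos\tau\asymp\min(y,1),\qquad\tau\asymp\frac1{1+y},\qquad\tau=\frac1{1+y}+O(\tau^3),\qquad|\tau'|\lesssim\tau^2.
\]
Since $\Upsilon'-2=y(1+y^2)^{-3/2}$ and $\Upsilon\ge1+2y$,
\begin{equation}\label{eq:margin}
m(y):=4\cos^2\tau-(2+\tau')^2=\frac{4(\Upsilon'-2)(2\Upsilon^2-\Upsilon')}{(1+\Upsilon^2)^2}\gtrsim\frac{y^2}{(1+y)^6}.
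\end{equation}

\emph{Step 2: definition of $F$.} Let $\lambda\in(0,1)$ be a small absolute constant, to be fixed below. Until then, no implied constant depends on $\lambda$ or $L$. Put
\[
g^1(z,y):=g\big(\lambda z,\sqrt\lambda(1+y)\big),\qquad g^2(z,y):=g^1(L-z,y),
\]
and let $\mathfrak e_1,\mathfrak e_2$ be the values of $\mathfrak e$ at the corresponding points. Define
\[
\phi:=g^1-g^2,\qquad\theta:=\tfrac12(g^1_y+g^2_y),\qquad E:=\lambda(\mathfrak e_1+\mathfrak e_2).
\]
Note that $\frac14\phi_y^2+\theta^2=\frac12(g^1_y)^2+\frac12(g^2_y)^2$. Adding the estimates of Lemma~\ref{lm:g} at the two points, we get
\begin{gather}
\phi_z-\theta_y+\tfrac14\phi_y^2+\theta^2-\frac{2\theta}{1+y}\le-\frac{E^2}{16\lambda},\label{eq:par1}\\
|\phi_z|+|\theta_y|+\phi_y^2+\theta^2+\tau|\theta|\lesssim E\lesssim\lambda,\qquad|\theta_z|\lesssim E^{3/2}.\label{eq:par2}
\end{gather}
Let $\phi_0(z)=\phi(z,0)$, and fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We set
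\[
\Xi:=\chi(y)(\phi_0+iy\phi_0')+(1-\chi(y))(\phi+i\theta),\qquad F:=\exp\Big(2z+i\big(\tfrac\pi2-\tau\big)+\Xi\Big).
\]
The first and second derivatives of $\Xi$ are $O(\sqrt\lambda)$, while $\Im\Xi$ and $\partial_z\Im\Xi$ are $O(\sqrt\lambda\min(y,1))$. For small $\lambda$, the argument $\vartheta=\frac\pi2-\tau+\Im\Xi$ of $F$ thus satisfies $\sin\vartheta\asymp\min(y,1)$. So $P=|F|\sin\vartheta$ vanishes at $y=0$ and is positive for $y>0$. Since $|\phi|\lesssim|z|+L$, both $F$ and $\nabla F$ are bounded for bounded $z$.

\emph{Step 3: proof of \eqref{eq:A}.} After division by $|F|$, this condition reads
\begin{equation}\label{eq:A2}
\big|2+\tau'+(\partial_z+i\partial_y)\Xi\big|\le2\cos(\tau-\Im\Xi).
\end{equation}
For $y\le1$ we have $(\partial_z+i\partial_y)\Xi=iy\phi_0''$. Hence $|(\partial_z+i\partial_y)\Xi|+|\Im\Xi|\lesssim\sqrt\lambda\,y$ for $0<y\le2$. In the same range, \eqref{eq:margin} gives $2\cos\tau-|2+\tau'|\ge m/(4\cos\tau)\gtrsim y$. This proves \eqref{eq:A2} for $y\le2$ and small $\lambda$.

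For $y\ge2$, we expand the squares of the two sides of \eqref{eq:A2} using \eqref{eq:par2}:
\begin{align*}
(2+\tau'+\phi_z-\theta_y)^2+(\phi_y+\theta_z)^2&=(2+\tau')^2+4(\phi_z-\theta_y)+\phi_y^2+O(E\tau^2+E^2),\\
4\cos^2(\tau-\theta)&=4\cos^2\tau-4\theta^2+\frac{8\theta}{1+y}+O(E\tau^2+E^2).
\end{align*}
In the second line we used $4\cos^2(\tau-\theta)=2+2\cos2\tau\cos2\theta+2\sin2\tau\sin2\theta$; the neglected terms are $O(\tau^2\theta^2+\theta^4+\tau^3|\theta|+\tau|\theta|^3)$. By \eqref{eq:margin} and \eqref{eq:par1}, the second line exceeds the first by at least
\[
c\,\tau^4+\frac{E^2}{4\lambda}-C(E\tau^2+E^2),
\]
with absolute $c,C>0$. This is nonnegative for small $\lambda$.

\emph{Step 4: proof of \eqref{eq:B}.} We have
\[
\frac{P_z}P=2+\Re\Xi_z+\vartheta_z\cot\vartheta=2+O(\sqrt\lambda),\qquad\frac{W_y}P=\Re\Xi_y\,\cot\vartheta-\vartheta_y.
\]
Here $\Re\Xi_y=0$ for $y\le1$, and $\sin\vartheta\gtrsim1$ for $y\ge1$. Therefore $\partial_z(W_y/P)=O(\sqrt\lambda)$. The left side of \eqref{eq:B} is $1+O(\sqrt\lambda)$, which is at least $\frac14$ for small $\lambda$.

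\emph{Step 5: the profile.} The profile $w(z)=e^{2z+\phi_0(z)}$ is increasing for small $\lambda$, since $\phi_0'=O(\lambda)$. We now fix $\lambda$. As $g\ge\frac32\log\rho$,
\[
\phi_0(L)-\phi_0(0)=2g(\lambda L,\sqrt\lambda)-2g(0,\sqrt\lambda)\ge3\log(1+L)-O(1).\qedhere
\]
\end{proof}

We state the resulting estimate for products of propagators, as this is needed for small times.

\begin{lemma}\label{lm:words}
Let $\mathcal W$ be a product of $k$ factors from $\{U_t,U_t^*\}$ and of multiplications by functions of modulus $1$, in any order. If $X,Y$ are Borel sets and $\delta':=\dist(X,Y)-kt\ge0$, then
\[
\|\one_Y\mathcal W\one_X\|\lesssim(1+\delta')^{-3/2}e^{-\delta'}.
\]
\end{lemma}

\begin{proof}
We may assume $\delta'\ge4$. Let $R=\dist(X,Y)$, and apply Lemma~\ref{lm:tan} with $a=\frac12$ to a mollification of $\min(\dist(\cdot,X),R)$. Since $\pi/2<2$, this gives a $\frac12$-regular $\ell$ with $\ell\le2$ on $X$ and $\ell\ge R-2$ on $Y$. Take $w$ from Lemma~\ref{lm:profile} with $L=\delta'-4$. Iterating \eqref{eq:mono} gives
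\[
\mathcal W^*w(\ell-2-kt)\mathcal W\le w(\ell-2).
\]
Hence $w(L)\|\one_Y\mathcal W\one_X\|^2\le w(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 1]
Let $R=t+\delta$, and let $\delta_1\ge2$ be an absolute constant, chosen in Case 2.

\emph{Case 1: $\delta\ge\delta_1$ and $t\ge1$.} Apply Lemma~\ref{lm:words} to $\mathcal W=U_t$.

\emph{Case 2: $\delta\ge\delta_1$ and $t<1$.} We use amplitude amplification \cite{BHMT}. Put
\[
\Pi=\one_X,\qquad Q=U_t^*\one_YU_t,\qquad G=(2\Pi-1)(1-2Q).
\]
On $\operatorname{Ran}\Pi$, define $0\le\Theta\le\pi/2$ by $\sin^2\Theta=\Pi Q\Pi$. Then $\alpha:=\|\Theta\|$ belongs to the spectrum of $\Theta$, and $\sin\alpha=\|\one_YU_t\one_X\|$.

The operator $G+G^{-1}=4(\Pi-Q)^2-2$ preserves $\operatorname{Ran}\Pi$ and equals $2\cos2\Theta$ there. So the operators $T_j:=QG^j|_{\operatorname{Ran}\Pi}$ satisfy $T_{j+1}+T_{j-1}=2T_j\cos2\Theta$ and $T_{-1}=-T_0$. It follows that $T_j=T_0\sin((2j+1)\Theta)/\sin\Theta$, the quotient being a polynomial in $\cos2\Theta$. Since $T_0^*T_0=\sin^2\Theta$,
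\[
|\sin((2j+1)\alpha)|\le\|T_j\|=\|\one_YU_tG^j\one_X\|.
\]

Let $k$ be the largest odd integer with $kt\le1$, so that $1/k\le3t$. Lemma~\ref{lm:words} applies to $U_tG^j$, which contains $2j+1$ propagators. It gives
\[
|\sin((2j+1)\alpha)|\le\varepsilon:=C\delta^{-3/2}e^{-\delta}\qquad\text{for }1\le2j+1\le k,
\]
with $C$ absolute. Choose $\delta_1$ so that $\varepsilon\le\frac12$ for $\delta\ge\delta_1$. Then $\alpha\le\pi/6$. If $3\le2j+1\le k$ and $(2j-1)\alpha\le\pi/6$, then $(2j+1)\alpha\le\pi/2$, and the last display forces $(2j+1)\alpha\le\pi/6$. By induction $k\alpha\le\pi/6$, hence $k\alpha\le\arcsin\varepsilon\le2\varepsilon$. Thus $\sin\alpha\le6t\varepsilon$, as required.

\emph{Case 3: $\delta<\delta_1$.} It suffices to show that $\|\one_YU_t\one_X\|\lesssim t/R$. This is trivial if $t\ge\delta_1$, so we assume that $M:=2\delta_1/R\ge1$. The dilated sets $MX$ and $MY$ are at distance $2\delta_1\ge4$. As in Lemma~\ref{lm:words}, but with $a=1$, we find a $1$-regular $\ell\le2\delta_1+1$ with $\ell\le1$ on $MX$ and $\ell\ge3$ on $MY$.

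Let $\omega(x)=e^{2\ell(Mx)}$ and $H_M=\sqrt{M^2-\Delta}$. Rescaling \eqref{eq:comm} for the profile $e^{2z}$ gives
\[
|2\Im\langle\omega\psi,H_M\psi\rangle|\le2M\|\omega\|_\infty\|\psi\|^2.
\]
Since $\|H_M-H\|\le M$, we get $|\Cm_\omega(\psi)|\lesssim M\|\psi\|^2$. Hence $\|[\omega,U_t]\|\lesssim Mt$ by \eqref{eq:Heis}. We conclude as in \cite{DK}: for $Z=\one_YU_t\one_X$,
\[
(e^6-e^2)\|Z\|\le\|\omega Z\|-\|Z\omega\|\le\|[\omega,U_t]\|\lesssim t/R.\qedhere
\]
\end{proof}

\section{Estimates near the Light Cone}\label{sec:near}

We now prove Theorem~\ref{th:near}. The weight will be the reciprocal of a function that is singular on a moving front. The required sign comes from the following lemma.

\begin{lemma}\label{lm:current}
Let $S,\mu\in C_0^\infty$ be real with $\mu\ge|\nabla S|$. If $\varphi\in C_0^\infty$ and $\mu$ have disjoint supports, then
\[
\int\big((H+1)\mu\big)|\varphi|^2+\Cm_{(H+1)S}(\varphi)\le0.
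\]
\end{lemma}

\begin{proof}
Let $N=H-1$. For any $\varphi\in\mathcal S$, put $u=e^{-yH}\varphi$ and
\[
\varrho:=|\nabla u|^2+|Nu|^2,\qquad j:=2\Im\big(\overline{Nu}\,\nabla u\big).
\]
Then $|j|\le\varrho$. For real $f\in C_0^\infty$ we have
\begin{equation}\label{eq:carre}
2\Re\langle f\varphi,H\varphi\rangle-\int\big((H+1)f\big)|\varphi|^2=2\int_0^\infty\!\!\int(e^{-yN}f)\,\varrho\dd x\dd y.
\end{equation}
Indeed, both sides are integrals of $\hat f(p-k)\overline{\hat\varphi(p)}\hat\varphi(k)$ against a multiplier, and the two multipliers agree:
\[
\langle p\rangle+\langle k\rangle-1-\langle p-k\rangle=2\,\frac{p\cdot k+(\langle p\rangle-1)(\langle k\rangle-1)}{\langle p\rangle+\langle k\rangle-1+\langle p-k\rangle}.
\]

In \eqref{eq:carre}, take $f=S$, replace $\varphi$ by $e^{-isH}\varphi$, and differentiate at $s=0$. The first term contributes $\langle\varphi,i[-\Delta,S]\varphi\rangle$, which vanishes by the support assumption. Since $N^2+2N=-\Delta$, we have $\partial_s\varrho=-\operatorname{div}j$. Therefore
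\[
-\Cm_{(H+1)S}(\varphi)=2\iint(e^{-yN}\nabla S)\cdot j.
\]
For $f=\mu$ the first term of \eqref{eq:carre} vanishes. Adding the two identities gives
\[
-\int\big((H+1)\mu\big)|\varphi|^2-\Cm_{(H+1)S}(\varphi)=2\iint\Big((e^{-yN}\mu)\varrho+(e^{-yN}\nabla S)\cdot j\Big).
\]
The right side is nonnegative because $e^{-yN}$ has a positive kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:near}]
By exhaustion, we may assume that $X$ and $Y$ are bounded. Let $0<\varepsilon<\delta/2$. There is a smooth Morse function $\ell$, tending to $+\infty$ at infinity, such that $|\nabla\ell|\le1$, $\ell\le\varepsilon$ on $X$ and $\ell\ge t+\delta-\varepsilon$ on $Y$. To obtain it, mollify $\dist(\cdot,X)$, multiply by a constant slightly less than $1$, and add a small generic linear function.

For $0\le s\le t$, let $\Omega_s=\{\ell<s+\delta/2\}$ and $\Gamma_s=\{\ell=s+\delta/2\}$. Off $\Gamma_s$ we define
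\[
B_s:=\begin{cases}1+\Kr*\one_{\Omega_s^c}&\text{in }\Omega_s,\\-1-\Kr*\one_{\Omega_s}&\text{elsewhere},\end{cases}\qquad A_s:=\frac1{B_s},
\]
and we put $A_s=0$ on $\Gamma_s$. Then $|A_s|\le1$. We claim that
\begin{equation}\label{eq:Amono}
U_t^*A_tU_t\ge A_0.
\end{equation}
The level sets of $\ell$ have measure zero, so $s\mapsto A_s$ is strongly continuous. Only finitely many of the levels $s+\delta/2$ are critical. It is therefore enough to show that $\langle\psi_s,A_s\psi_s\rangle$ is nondecreasing on each compact interval of regular levels.

On such an interval, $\Gamma_s$ is a smooth family of compact hypersurfaces. The measure $\mu_s:=\partial_s\one_{\Omega_s}$ is the surface measure of $\Gamma_s$ divided by $|\nabla\ell|$, so $\mu_s\ge|\nabla\one_{\Omega_s}|$. With $r=\dist(x,\Gamma_s)>0$, the behaviour of $\Kr$ gives
\[
|B_s|\ge c/r,\qquad|\nabla B_s|\le-\partial_sB_s=\Kr*\mu_s\le C/r^2,
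\]
where $c,C>0$ depend on $\ell$ and on the interval. Hence $A$ is Lipschitz in $(s,x)$.

Let $\varphi\in C_0^\infty(\R^d\setminus\Gamma_s)$. Apply Lemma~\ref{lm:current} to mollifications $S$ of $\one_{\Omega_s}$ and $\mu$ of $\mu_s$, with the same nonnegative, compactly supported mollifier. By \eqref{eq:Levy}, $(H+1)S\to B_s+1$ and $(H+1)\mu\to\partial_sB_s$ smoothly near the support of $\varphi$. Thus
\[
\int(\partial_sB_s)|\varphi|^2+2\Im\langle B_s\varphi,H\varphi\rangle\le0.
\]
Taking $\varphi=A_s\psi$ with $\psi\in C_0^\infty(\R^d\setminus\Gamma_s)$, this becomes
\[
\int(\partial_sA_s)|\psi|^2+\Cm_{A_s}(\psi)\ge0.
\]
Such $\psi$ are dense in $H^{1/2}$, because no nonzero element of $H^{-1/2}$ is supported in a smooth hypersurface. (After localizing and flattening, its Fourier transform would be polynomial in the normal frequency and square integrable against $\langle\xi\rangle^{-1}$.) So the inequality holds on $H^{1/2}$, and \eqref{eq:Heis} proves \eqref{eq:Amono}.

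For $\beta>1$, let $w_s=(\beta-A_s)/(\beta+A_s)=2\beta(\beta+A_s)^{-1}-1>0$. Inversion reverses the order of positive operators, so \eqref{eq:Amono} implies $U_t^*w_tU_t\le w_0$. Both $\dist(X,\Omega_0^c)$ and $\dist(Y,\Omega_t)$ are at least $\delta/2-\varepsilon$. With
\[
\alpha:=\Big(1+\int_{|x|\ge\delta/2-\varepsilon}\Kr\Big)^{-1},
\]
we thus have $A_0\ge\alpha$ on $X$ and $A_t\le-\alpha$ on $Y$. Therefore
\[
\|\one_YU_t\one_X\|\le\Big(\frac{\sup_Xw_0}{\inf_Yw_t}\Big)^{1/2}\le\frac{\beta-\alpha}{\beta+\alpha}.
\]
Letting $\beta\to1$ and $\varepsilon\to0$ gives the first assertion.

If $X$ and $Y$ are convex, we may assume that $X\subset\{x_1\le0\}$ and $Y\subset\{x_1\ge t+\delta\}$, by \cite[Lemma 3.1]{BFG1}. Use $\ell(x)=\langle x+ne_1\rangle-n$, which tends to $x_1$ locally uniformly as $n\to\infty$. The upper limits of $\sup_X\Kr*\one_{\Omega_0^c}$ and $\sup_Y\Kr*\one_{\Omega_t}$ are then at most $\int_{x_1>\delta/2}\Kr$.
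\end{proof}

\appendix
\section{Sharpness of the Maximal Velocity Estimate}\label{app}

To reach the upper bound, we let the particle leak freely for a short time. A kick then gives it a large momentum, so that the leaked part travels the remaining distance at nearly the speed of light.

\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
Let $\mathcal N$ be the supremum of $\|\one_YU_t\one_X\|$ over real potentials in $C_b^\infty(\R\times\R^d)$. We show that $\mathcal N\gtrsim\mathcal E(t,\delta)$. Set $\varepsilon=\min(\delta,1)$ and $s=\frac12\min(t,\varepsilon)$.

Let $\Phi\in C_b^\infty(\R^d)$ be real, and let $0\le\zeta\in C_0^\infty((0,1))$ have integral $1$. For $0<\gamma<t-s$, consider
\[
V_{t'}(x)=-\gamma^{-1}\zeta\big((t'-s)/\gamma\big)\,\Phi(x).
\]
By Duhamel's formula, the evolution $U(s+\gamma,s)$ from time $s$ to time $s+\gamma$ satisfies, for $\psi\in H^1$,
\[
\|U(s+\gamma,s)\psi-e^{i\Phi}\psi\|\le\gamma\sup_{0\le b\le1}\|He^{ib\Phi}\psi\|.
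\]
Hence $U_t\to e^{-i(t-s)H}e^{i\Phi}e^{-isH}$ strongly as $\gamma\to0$. The operator norm is lower semicontinuous under strong limits. Taking $\Phi=kx_1$ on larger and larger balls, we obtain
\[
\mathcal N\ge\big\|\one_Ye^{-i(t-s)H}e^{ikx_1}e^{-isH}\one_X\big\|\qquad\text{for all }k>0.
\]
As $k\to\infty$, we have $\langle\xi+ke_1\rangle-k\to\xi_1$. Thus $e^{ik(t-s)}e^{-ikx_1}e^{-i(t-s)H}e^{ikx_1}$ converges strongly to the translation by $(t-s)e_1$, and
\[
\mathcal N\ge\big\|\one_{\{x_1>s+\delta\}}e^{-isH}\one_{\{x_1<0\}}\big\|.
\]

The last operator is a direct integral, over the transverse momentum $\xi'$, of a norm continuous family. Its norm is at least that of the fibre at $\xi'=0$, so we may assume $d=1$. Continuing the kernel of $e^{-yH}$ analytically to $y=is$ shows that, for $|x|>s$, the kernel of $e^{-isH}$ is
\[
\frac{is}\pi\,\frac{K_1(\sqrt{x^2-s^2})}{\sqrt{x^2-s^2}}.
\]
The function $K_1(r)/r$ is positive, decreasing, and comparable to $r^{-2}(1+r)^{1/2}e^{-r}$. We test against the normalized indicator functions of $(-\varepsilon,0)$ and $(s+\delta,s+\delta+\varepsilon)$. Points of these two intervals are at most $\delta+3\varepsilon$ apart, so
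\[
\mathcal N\ge\frac{s\varepsilon}\pi\,\frac{K_1(\delta+3\varepsilon)}{\delta+3\varepsilon}\asymp\frac s\varepsilon\,\frac{e^{-\delta}}{(1+\delta)^{3/2}}\asymp\mathcal E(t,\delta).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{APSS} J. Arbunich, F. Pusateri, I. M. Sigal, A. Soffer, Maximal speed of quantum propagation, \emph{Lett. Math. Phys.} 111 (2021).
\bibitem{BHMT} G. Brassard, P. H\o yer, M. Mosca, A. Tapp, Quantum amplitude amplification and estimation, \emph{Contemp. Math.} 305 (2002), 53--74.
\bibitem{BDFGL} S. Breteaux, C. Dietze, J. Faupin, V. Grasselli, J. Lee, Propagation estimates for the many-body boson star equation, arXiv:2610.36388.
\bibitem{BFG1} S. Breteaux, J. Faupin, V. Grasselli, Exponential decay outside of the light cone for the pseudo-relativistic non-autonomous Schr\"odinger equation, arXiv:2512.20488.
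\bibitem{BFG2} S. Breteaux, J. Faupin, V. Grasselli, Propagation estimates for the boson star equation, arXiv:2512.20718.
\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.
\bibitem{DK} C. Davis, W. M. Kahan, The rotation of eigenvectors by a perturbation. III, \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.
\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.
\bibitem{FI} R. L. Frank, P. Ivanisvili, A counterexample to the Kato conjecture for positive commutators, arXiv:2608.07805.
\bibitem{Ka} T. Kato, Positive commutators $i[f(P),g(Q)]$, \emph{J. Funct. Anal.} 96 (1991), 117--129.
\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{Mo} V. Moretti, On the relativistic spatial localization for massive real scalar Klein--Gordon quantum particles, arXiv:2304.02133.
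\bibitem{SW} I. M. Sigal, X. Wu, On propagation of information in quantum mechanics and maximal velocity bounds, \emph{Lett. Math. Phys.} 115 (2025), article 17.
\bibitem{Te} D. R. Terno, Localization of relativistic particles and uncertainty relations, \emph{Phys. Rev. A} 89 (2014), 042111.
\end{thebibliography}

\end{document}
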